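\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\A}{\mathscr{A}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{Cap}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf The most visited sites of recurrent Markov chains}

\bigskip\bigskip

{\leftskip=1.5cm \rightskip=1.5cm \small

\noindent{\slshape\bfseries Summary.} We determine which irreducible recurrent Markov chains have tight most visited sites, a question that goes back to Erd\H os and R\'ev\'esz. Let $M$ be the largest local time produced by one excursion from a base point, and let $\theta(s):=sP(M>s)$. Tightness holds if and only if $\theta(s)\to0$, with no further assumption on the chain. For elliptic reversible chains whose invariant measure has an isolated maximum, the most visited sites go to infinity in probability if and only if $\theta(s)\to\infty$, and the threshold for their almost sure transience is $\theta(s)\asymp\log\log s$. In the elliptic reversible case we also express the criteria through the Gaussian free field. Applications are given to biased walks on Galton--Watson trees, without integrability assumptions, and to planar networks.

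\bigskip

\noindent{\slshape\bfseries Keywords.} Most visited site, local time, null recurrent Markov chain, Gaussian free field, biased random walk on a tree.

\bigskip

\noindent{\slshape\bfseries 2020 Mathematics Subject Classification.} 60J10, 60J55, 60G15, 60K37.

}

\section{Introduction}

Let $(X_n,\,n\ge0)$ be an irreducible recurrent Markov chain on a countably infinite set $S$, with transition matrix $p$, started at a point $o$. Its local times and its set of most visited (or favourite) sites at time $n\ge1$ are
$$
L_n(x):=\sum_{i=1}^n{\bf 1}_{\{X_i=x\}},\qquad
\A_n:=\Big\{x\in S:\ L_n(x)=\max_{y\in S}L_n(y)\Big\}.
$$
With $F$ ranging over the finite subsets of $S$, we say that the favourite sites
\begin{itemize}
\item are {\it bounded} if $\bigcup_n\A_n$ is a.s.\ finite;
\item are {\it tight} if $\inf_F\sup_nP(\A_n\not\subset F)=0$;
\item {\it escape} if $P(\A_n\cap F\ne\emptyset)\to0$ for every $F$;
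\item are {\it transient} if a.s.\ no site belongs to $\A_n$ for infinitely many $n$.
\end{itemize}

Erd\H os and R\'ev\'esz \cite{ER} raised the question of whether the favourite sites of the simple random walk on $\mathbb Z$ keep coming back to the origin. Bass and Griffin \cite{BG} found that they are transient; see Bass \cite{Bass} for the rate of escape. Transience was later obtained for symmetric stable processes \cite{BES}, for a class of symmetric Markov processes \cite{EK}, and for Sinai's walk \cite{HS00}.

Null recurrence does not force this behaviour. Hu and Shi \cite{HS15} proved that the favourite sites of the randomly biased walk on a Galton--Watson tree are tight in the slow regime, under the annealed law. In the diffusive and subdiffusive regimes, Chen, de Raph\'elis and Hu \cite{CRH} showed that they are bounded, tight or oscillating, according to the value of a parameter. Their proof combines the branching structure of local times on the tree with sharp tail estimates for the maximal local time of an excursion.

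To our knowledge, no necessary and sufficient condition for tightness was known, even for reversible chains. We show that the quantity estimated in \cite{CRH} decides the question for every chain. Let $M$ be the largest number of visits paid to a single site up to the first return to $o$. The main assertion of the paper is the following.

\bigskip

\noindent{\bf Theorem \ref{t:tight} (i), in short.} {\it The favourite sites of an irreducible recurrent Markov chain are tight if and only if}
$$
\lim_{s\to\infty}s\,P(M>s)=0 .
$$

\medskip

The condition says that among $k$ excursions, no single one produces a local time of order $k$. The difficulty is to exclude that many moderate excursions pile up at one of the infinitely many remote sites, since nothing is assumed about the number or the geometry of these sites. Two inequalities with universal constants control such accumulations. They are stated in the next section, together with our results on escape and transience.

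\section{Statement of results}

Let $0=\tau_0<\tau_1<\cdots$ be the times at which the chain is at $o$. The fields $\xi_k:=L_{\tau_k}-L_{\tau_{k-1}}$, $k\ge1$, are i.i.d.\ (with $L_0:=0$). Put $\xi:=\xi_1$ and
$$
\pi(x):=E[\xi(x)],\qquad M:=\max_{x\in S}\xi(x),\qquad \theta(s):=s\,P(M>s).
$$
Then $\pi$ is the invariant measure with $\pi(o)=1$. By the law of large numbers, for each fixed $x$,
\begin{equation}\label{lln}
\frac{L_{\tau_k}(x)}{k}\to\pi(x),\qquad \frac{L_n(x)}{L_n(o)}\to\pi(x),\qquad\text{a.s.}
\end{equation}
Let $\pi^*:=\sup_x\pi(x)$ and $\Pi:=\{x:\pi(x)=\pi^*\}$, and define
$$
\Delta_n:=\sup_{x\in S}\Big|\frac{L_n(x)}{L_n(o)}-\pi(x)\Big|\qquad(\Delta_n:=\infty\text{ if }n<\tau_1).
$$

\begin{theorem}\label{t:tight}
Consider any irreducible recurrent chain.

{\rm(i)} The following are equivalent: the favourite sites are tight; $\theta(s)\to0$ as $s\to\infty$; $\Delta_n\to0$ in probability. In this case $\Pi$ is finite and non-empty, and $P(\A_n\subset\Pi)\to1$.

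{\rm(ii)} The following are equivalent: the favourite sites are bounded; $\int_1^\infty\theta(s)\frac{\mathrm{d}s}{s}<\infty$; $\Delta_n\to0$ a.s.
\end{theorem}

Part (ii) is an easy consequence of the strong law, included for comparison. For the other two properties we use the following hypotheses:
\begin{gather}
\pi(x)p(x,y)=\pi(y)p(y,x)\quad\text{for all }x,y;\label{rev}\\
\kappa:=\inf_x\sum_yp(x,y)p(y,x)>0;\label{ell}\\
\limsup_{x\to\infty}\pi(x)<\pi^*.\label{gap}
\end{gather}
Here $x\to\infty$ means that $x$ leaves every finite set. The ellipticity condition \eqref{ell} holds for lazy chains and for uniformly elliptic walks on graphs. Condition \eqref{gap} holds whenever $\pi$ vanishes at infinity. Define
$$
J(c):=\int_1^\infty \ee^{-c\,\theta(s)}\,\frac{\mathrm{d}s}{s},\qquad c>0 .
$$

\begin{theorem}\label{t:escape}
{\rm(i)} For any irreducible recurrent chain, the favourite sites escape if $\theta(s)\to\infty$, and are transient if $J(c)<\infty$ for all $c>0$.

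{\rm(ii)} Assume \eqref{rev}, \eqref{ell} and \eqref{gap}. If $\liminf_{s\to\infty}\theta(s)<\infty$, then $\limsup_nP(\A_n\subset\Pi)>0$. If $J(c)=\infty$ for all $c>0$, then a.s.\ $\A_n\subset\Pi$ for infinitely many $n$.
\end{theorem}

Under \eqref{rev}--\eqref{gap}, the favourite sites therefore escape if and only if $\theta(s)\to\infty$. They are transient if $\theta(s)/\log\log s\to\infty$, and are not transient if $\theta(s)/\log\log s\to0$.

For reversible chains, $\theta$ can be read from the electrical network. Let $S_o:=S\setminus\{o\}$. For $x,y\in S_o$, let $G(x,y)$ be the mean number of visits to $y$ before hitting $o$, starting from $x$ (time $0$ included). The Gaussian free field $(\varphi(x),\,x\in S_o)$ is the centred Gaussian field with covariance $G(x,y)/\pi(y)$. Let $R:=\{x\in S_o:\xi(x)>0\}$ and $\En(f):=\frac12\sum_{x,y}\pi(x)p(x,y)[f(x)-f(y)]^2$. By Dirichlet's principle \cite[Chapter 2]{LP}, the effective conductance between $o$ and $A\subset S_o$ is
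\begin{equation}\label{cap}
\cp(A):=P(R\cap A\neq\emptyset)=\min\{\En(f):\ f(o)=0,\ f\ge1\text{ on }A\}.
\end{equation}

\begin{theorem}\label{t:gff}
Assume \eqref{rev} and \eqref{ell}, and let $\chi(s):=E[\cp\{x:\pi(x)\varphi(x)^2>s\}]$. There is a constant $C$, depending only on $\kappa$, such that for $s\ge2$,
\begin{equation}\label{gffcomp}
P(M>4s)\le8\chi(s),\qquad \chi(Cs)\le2P(M>s)+4\ee^{-s}.
\end{equation}
Hence $\theta(s)$ may be replaced by $s\chi(s)$ in Theorems \ref{t:tight} and \ref{t:escape}. Moreover, the favourite sites are bounded if and only if, almost surely, there is a function $f$ with $f(o)=0$, $\En(f)<\infty$ and $f\ge\sqrt\pi\,|\varphi|$ on $S_o$.
\end{theorem}

Our first application is to the model of \cite{HS15,CRH}. Let $(V(x),\,x\in\mathbb T)$ be a branching random walk, started from $0$, on a supercritical Galton--Watson tree $\mathbb T$ with finite degrees. We give the root a parent $o$, and give conductance $\ee^{-V(x)}$ to the edge between $x\in\mathbb T$ and its parent. The biased walk is the walk on this network, started at $o$. In the notation of \cite{HS15}, $\pi=\ee^{-U}$ on $\mathbb T$ and, on non-extinction, $\Pi=\mathscr U_{\min}$. We write $|x|$ for the generation of $x$, and $\bf P$, $P_\omega$, $\mathbb P$ for the law of the environment, the quenched law and the annealed law. A star denotes conditioning on non-extinction.

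\begin{corollary}\label{c:tree}
Assume only that ${\bf E}\sum_{|x|=1}\ee^{-V(x)}=1$.

{\rm(i)} For ${\bf P}^*$-almost every environment, $\Pi$ is finite, $\limsup_nP_\omega(\A_n\subset\Pi)>0$, and $P_\omega$-a.s.\ $\A_n\subset\Pi$ infinitely often.

{\rm(ii)} If also ${\bf E}\sum_{|x|=1}V(x)\ee^{-V(x)}=0$, then $\Delta_n\to0$ in $\mathbb P^*$-probability, and $\mathbb P^*(\A_n\subset\Pi)\to1$.
\end{corollary}

Under moment assumptions, the last assertion of (i) follows from \cite{HS15,CRH}, and the last assertion of (ii) is the tightness result of \cite{HS15}. Our second application shows that all the regimes occur for null recurrent walks in the plane.

\begin{corollary}\label{c:plane}
Let $a:[1,\infty)\to(0,\infty)$ be $C^1$, with $ua'(u)/a(u)\to0$. Give each edge of $\mathbb Z^2$ at distance $r$ from $o:=0$ the conductance $a(u)/u$, where $u=\log(r+3)$. Then $\theta(s)\asymp a(\sqrt s\,)$ as $s\to\infty$. Consequently, the favourite sites are bounded iff $\int_1^\infty a(u)\frac{\mathrm{d}u}{u}<\infty$, are tight iff $a(u)\to0$, and escape iff $a(u)\to\infty$. If $a(u)=(\log\log u)^\gamma$ for large $u$, they are transient for $\gamma>1$ and not for $\gamma<1$.
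\end{corollary}

Unlike Theorem \ref{t:tight}, Theorem \ref{t:escape} does not cover every chain. It leaves transience undecided when $J(c)$ is finite for some values of $c$ and infinite for others, and our proof of its second part needs reversibility. Condition \eqref{gap} cannot be dropped: the simple random walk on $\mathbb Z$ has bounded $\theta$ and transient favourite sites.

We now state the two inequalities behind these results. For $A\subset S_o$, let
$$
M_A:=\max_{x\in A}\xi(x),\qquad \Theta_A:=\sup_{s>0}s\,P(M_A>s).
$$

\begin{proposition}\label{p:weak}
For any irreducible recurrent chain, any $A\subset S_o$, $k\ge1$ and $u>0$,
$$
P\Big\{\max_{x\in A}L_{\tau_k}(x)>u\Big\}\le\frac{24\,k\,\Theta_A}{u}.
$$
\end{proposition}

For sums of general i.i.d.\ non-negative variables, such a bound fails by a factor $\log k$.

The second inequality uses the tail at one level only, and is stated in continuous time. Attach independent exponential holding times of mean $1$ to the visits of the chain. Let $\wt\xi_k(x)$ be the time spent at $x\in S_o$ during the $k$-th excursion, and $\wt\xi:=\wt\xi_1$. With $(K_t)$ an independent Poisson process of rate $1$, put
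$$
\wt L_t:=\sum_{k\le K_t}\wt\xi_k,\qquad q(s):=P\Big\{\max_{x\in S_o}\wt\xi(x)>s\Big\}.
$$

\begin{proposition}\label{p:big}
Assume \eqref{rev}. For all $s,t>0$,
$$
P\Big\{\wt L_t(x)^{1/2}\le\sqrt{t\pi(x)}+\sqrt{3s}\ \text{ for all }x\in S_o\Big\}\ge\ee^{-3tq(s)}.
$$
\end{proposition}

For comparison, $\ee^{-tq(s)}$ is the probability that none of the $K_t$ excursions, taken alone, spends more than $s$ at a site of $S_o$.

Sections \ref{s:weak} and \ref{s:big} contain the proofs of the two propositions. The theorems are deduced in Section \ref{s:thm}, and the corollaries in Section \ref{s:cor}. We write $M_k:=\max_x\xi_k(x)$, and a maximum over the empty set is $0$.

\section{Proof of Proposition \ref{p:weak}}\label{s:weak}

The idea is that the visits to the most visited site are shared fairly evenly among the excursions that reach it. They can therefore be detected by counting the excursions that exceed one single level. Such counts are controlled by the next lemma, which is Daniels' inequality \cite{Dan}; see also Marcus and Pisier \cite{MP}.

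\begin{lemma}\label{l:daniels}
Let $Y_1,\dots,Y_k$ be i.i.d., with $P(Y_1>r)\le\Theta/r$ for all $r>0$. Then for $v>0$,
$$
P\Big\{\sup_{r>0}\,r\,\#\{i:Y_i>r\}>v\Big\}\le\frac{k\Theta}{v}.
$$
\end{lemma}

\begin{proof}
We can arrange that $Y_i\le\Theta/U_i$, with $U_i$ independent and uniform on $(0,1)$. The supremum is then at most $\Theta\sup_{0<t\le1}t^{-1}\#\{i:U_i<t\}$. As $t$ decreases from $1$, the process $t^{-1}\#\{i:U_i<t\}$ is a non-negative martingale of mean $k$, so Doob's inequality applies.
\end{proof}

The second lemma rests on permuting blocks of a trajectory, as in Diaconis and Freedman \cite{DF}.

\begin{lemma}\label{l:share}
Fix $x\in S_o$ and let $I_x:=\{i\le k:\xi_i(x)>0\}$. Given the whole field $L_{\tau_k}$ and the set $I_x\neq\emptyset$, the vector $(\xi_i(x),\,i\in I_x)$ is uniform among the vectors of positive integers with sum $L_{\tau_k}(x)$.
\end{lemma}

\begin{proof}
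Encode the trajectory $(X_0,\dots,X_{\tau_k})$ by three objects:
\begin{itemize}
\item[(a)] the trajectory obtained by erasing, in each excursion $i\in I_x$, the part between the first and the last visit to $x$;
\item[(b)] the chronological list of the $L_{\tau_k}(x)-\#I_x$ erased loops, a loop being the piece between two consecutive visits to $x$;
\item[(c)] the vector $(\xi_i(x),\,i\in I_x)$.
\end{itemize}
Fix (a) and (b). Each vector $(n_i,\,i\in I_x)$ of positive integers with the right sum corresponds to exactly one trajectory: insert the loops in their given order, $n_i-1$ of them in excursion $i$. All these trajectories make each transition the same number of times. So they have the same probability and the same field $L_{\tau_k}$. They also have the same set $I_x$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:weak}]
Let $Y_i:=\max_{y\in A}\xi_i(y)$ and $W:=\sup_{r>0}r\,\#\{i\le k:Y_i>r\}$. Condition on a value of $L_{\tau_k}$ for which $T:=\max_AL_{\tau_k}>u$, and choose $x\in A$ with $L_{\tau_k}(x)=T$. Condition further on $I_x$, and let $j:=\#I_x\in[1,T]$ and $r:=T/(2j)$.

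If $j\ge2$, Lemma \ref{l:share} says that the first $j-1$ partial sums of $(\xi_i(x),\,i\in I_x)$ form a uniformly chosen subset of $\{1,\dots,T-1\}$ of size $j-1$. The first coordinate is at most $r$ only if this subset meets $[1,r]$, which has probability at most
$$
r\,\frac{j-1}{T-1}\le\frac{rj}{T}=\frac12 .
$$
By exchangeability, each coordinate exceeds $r$ with probability at least $\frac12$. This is trivially true if $j=1$.

The proportion of coordinates exceeding $r$ lies in $[0,1]$ and has mean at least $\frac12$. It is therefore larger than $\frac14$ with probability at least $\frac13$, and in that case $W\ge rj/4=T/8>u/8$. Removing the conditioning and using Lemma \ref{l:daniels},
$$
\frac13\,P\Big\{\max_AL_{\tau_k}>u\Big\}\le P\Big\{W>\frac u8\Big\}\le\frac{8k\Theta_A}{u},
$$
as required.
\end{proof}

\section{Proof of Proposition \ref{p:big}}\label{s:big}

We assume \eqref{rev} throughout this section, and use two known results. The first is the generalized second Ray--Knight theorem, applied to the chain watched on finite sets. Isomorphism theorems of this kind were used for cover times of general graphs by Ding, Lee and Peres \cite{DLP}, and for planar thick points by Jego \cite{Jego}.

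\begin{fact}[\cite{EKMRS}]\label{f:rk}
If $\varphi$ is independent of $\wt L_t$, the fields $\wt L_t+\frac12\pi\varphi^2$ and $\frac12\pi(\varphi+\sqrt{2t}\,)^2$ on $S_o$ have the same law.
\end{fact}

\begin{fact}[Harris' inequality; {\cite[Chapter 20]{LaP}}]\label{f:harris}
For a Poisson point process, an increasing event $B$ and a decreasing event $D$ satisfy $P(B\cap D)\le P(B)P(D)$.
\end{fact}

Let $\varphi$ and $\varphi'$ be independent copies of the free field, independent of the chain, and put $\Phi:=\frac12\pi(\varphi^2+\varphi'^2)$. Fact \ref{f:rk} bounds the local times of many excursions in terms of $\Phi$. We need, in turn, to bound $\Phi$ in terms of a single excursion.

Fix $x\in S_o$ and let $g:=G(x,x)$. Start the continuous-time chain at $x$ and kill it at $o$. On the clock that counts time spent at $x$, departures followed by a return to $x$ occur at rate $1-1/g$, and the final departure occurs at rate $1/g$. So the occupation field up to the last exit from $x$ can be written as $Z_\zeta$. Here $(Z_t)$ is a process of non-negative fields with stationary independent increments and $Z_t(x)=t$, and $\zeta$ is an independent exponential variable of mean $g$. The path after the last exit is independent of $(Z,\zeta)$.

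The next lemma is the decomposition of a loop soup into the loops that visit $x$ and those that do not (Le Jan \cite{LeJan}). We include a direct proof.

\begin{lemma}\label{l:soup}
The field $\Phi$ has the law of $\Phi^x+Z_\zeta$, where $\Phi^x$ is a non-negative field, independent of $(Z,\zeta)$, with $\Phi^x(x)=0$.
\end{lemma}

\begin{proof}
Define $\Phi^x$ as $\Phi$, but for the chain killed on $\{o,x\}$. Let $\lambda\ge0$ be supported by a finite set $F\subset S_o$ containing $x$, and let $\Lambda:=\mathrm{diag}(\lambda)$. Let $H$ be the inverse of $G|_{F\times F}$, so that $-H$ is the generator of the killed chain watched on $F$. Write $\det_x$ for the determinant with row and column $x$ removed. Gaussian integration gives
$$
E\,\ee^{-\langle\lambda,\Phi\rangle}=\frac{\det H}{\det(H+\Lambda)},\qquad
E\,\ee^{-\langle\lambda,\Phi^x\rangle}=\frac{\det_xH}{\det_x(H+\Lambda)}.
$$
By Cramer's rule, the first quantity divided by the second is $(H+\Lambda)^{-1}(x,x)/g$. Now $(H+\Lambda)^{-1}(x,x)$ is the mean time spent at $x$ when the chain is also killed at rate $\lambda$. It equals $\int_0^\infty\ee^{-t/g}E\,\ee^{-\langle\lambda,Z_t\rangle}\dd t=g\,E\,\ee^{-\langle\lambda,Z_\zeta\rangle}$.
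\end{proof}

The key step is a comparison of maxima. The uniform splitting at a site used in its proof is a form of the rewiring property of loop soups \cite{LeJan,Werner}. We apply it at the first high point met by the excursion.

\begin{lemma}\label{l:split}
For all $s>0$,
$$
P\Big\{\max_R\Phi>2s\Big\}\le2q(s),\qquad q(2s)\le2P\Big\{\max_R\Phi>s\Big\}.
$$
\end{lemma}

\begin{proof}
Let $N:=\wt\xi+\Phi$ and $B:=\{\max_RN>2s\}$. Then $B$ is the disjoint union of the events $B_x$, $x\in S_o$, that $x$ is the first site of $\{N>2s\}$ visited by the first excursion.

Fix $x$. By Lemma \ref{l:soup} we may take $\Phi=\Phi^x+Z'_{\zeta'}$. Condition on $\{x\in R\}$, on $\Phi^x$, and on the parts of the excursion before its first visit to $x$ and after its last exit from $x$, holding times included. Then
$$
N=N_0+Z_\zeta+Z'_{\zeta'},\qquad \wt\xi(x)=\zeta,\qquad \Phi(x)=\zeta',
$$
where $N_0$ is a fixed field, and $(Z,\zeta)$, $(Z',\zeta')$ are i.i.d. Given $(\zeta,\zeta')$, the law of $Z_\zeta+Z'_{\zeta'}$ depends only on $\zeta+\zeta'$. The ratio $\zeta/(\zeta+\zeta')$ is uniform on $(0,1)$ and independent of $\zeta+\zeta'$. Hence this ratio is independent of $N$.

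Under our conditioning, $B_x$ is determined by $N$, and $\zeta+\zeta'>2s$ on $B_x$. It follows that
$$
P(B_x,\ \wt\xi(x)>s)\ge\tfrac12P(B_x),\qquad P(B_x,\ \Phi(x)>s)\ge\tfrac12P(B_x).
$$
Summing over $x$ gives $P(B)\le2q(s)$ and $P(B)\le2P\{\max_R\Phi>s\}$. Finally, $B$ contains both $\{\max_R\Phi>2s\}$ and $\{\max\wt\xi>2s\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:big}]
Let $h(x):=(\sqrt{t\pi(x)}+\sqrt{2s}\,)^2$. For $r\le t$, let $D_r$ be the event that $\wt L_r\le h+s$ on $S_o$. Since $h+s\le(\sqrt{t\pi}+\sqrt{3s}\,)^2$, it is enough to prove $P(D_t)\ge\ee^{-3tq(s)}$.

Let $\wt\xi'$ be the occupation field of an additional independent excursion, with range $R'\subset S_o$. By the compensation formula for the Poisson process of excursions,
\begin{equation}\label{comp}
P(D_r)=1-\int_0^rP\big\{D_v,\ \exists x:\ \wt L_v(x)+\wt\xi'(x)>h(x)+s\big\}\dd v .
\end{equation}
On $D_v$, such a site $x$ must lie in $R'$. So the event in the integral is contained in $D_v\cap B$, where
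$$
B:=\{\max\wt\xi'>s\}\cup\{\exists x\in R':\ \wt L_t(x)>h(x)\}.
$$
Given $\wt\xi'$, the event $B$ is increasing and $D_v$ is decreasing. By Fact \ref{f:harris}, the integrand in \eqref{comp} is at most $P(D_v)P(B)$.

If $\frac12\pi(\varphi+\sqrt{2t}\,)^2>h$ at some site, then $\frac12\pi\varphi^2>2s$ there. So Fact \ref{f:rk}, applied conditionally on $R'$, and Lemma \ref{l:split} give
$$
P(B)\le q(s)+P\Big\{\max_{R'}\Phi>2s\Big\}\le3q(s).
$$
Thus $r\mapsto P(D_r)$ is absolutely continuous, equals $1$ at $0$, and has derivative at least $-3q(s)P(D_r)$ almost everywhere. This yields $P(D_t)\ge\ee^{-3tq(s)}$.
\end{proof}

\section{Proof of Theorems \ref{t:tight}, \ref{t:escape} and \ref{t:gff}}\label{s:thm}

We have no information on the durations of the excursions. The next two lemmas let us pass from return times to deterministic times nonetheless. More precise forms of the first are in Chen \cite{XChen}.

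\begin{lemma}\label{l:time}
For each $\eps\in(0,1)$ there are an integer $j$ and integers $k_n\to\infty$ such that $P(\tau_{k_n}\le n<\tau_{jk_n})\ge1-2\eps$ for all large $n$.
\end{lemma}

\begin{proof}
Let $k_n$ be the largest $k$ with $P(\tau_k\le n)\ge1-\eps$. Then $k_n\to\infty$. When $k_n\ge1$, independence gives $P(\tau_{2ik_n}\le n)\le P(\tau_{2k_n}\le n)^i\le(1-\eps)^i$. Take $j=2i$ with $(1-\eps)^i\le\eps$.
\end{proof}

\begin{lemma}\label{l:median}
Let $B$, $B'$ be events of positive probability and $T,T'$ non-negative integer variables, such that $({\bf 1}_B,T)$ and $({\bf 1}_{B'},T')$ are i.i.d. There is an integer $n$ with
$$
P(B,\ B',\ T\le n\le T+T')\ge\tfrac14P(B)^2 .
$$
\end{lemma}

\begin{proof}
Let $n$ be a median of $T$ given $B$. The events $B\cap\{T\le n\}$ and $B'\cap\{T'\ge n\}$ are independent, and each has probability at least $\frac12P(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tight}]
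(i) Suppose $\theta(s)\to0$. For a finite set $F\ni o$ and any $s_0>0$,
$$
\Theta_{F^c}\le s_0P(R\not\subset F)+\sup_{s\ge s_0}\theta(s).
$$
As $R$ is finite, $\Theta_{F^c}\to0$ when $F\uparrow S$. Letting $k\to\infty$ in Proposition \ref{p:weak}, with $u$ proportional to $k$, and using \eqref{lln}, we get $\sup_{F^c}\pi\le24\Theta_{F^c}$. With $j$ and $k_n$ as in Lemma \ref{l:time}, we also have, for $\delta>0$ and large $n$,
\begin{equation}\label{far}
P\Big\{\max_{F^c}L_n>\delta L_n(o)\Big\}\le2\eps+P\Big\{\max_{F^c}L_{\tau_{jk_n}}>\delta k_n\Big\}.
\end{equation}
The last probability is at most $24j\Theta_{F^c}/\delta$. We choose $F$ large, and apply \eqref{lln} at the sites of $F$. This gives $\Delta_n\to0$ in probability.

Suppose next that $\Delta_n\to0$ in probability. Since $L_n$ has finite support, $\limsup_{x\to\infty}\pi(x)\le\Delta_n$, so $\pi$ vanishes at infinity. Hence $\Pi$ is finite and non-empty, and $\eta:=\pi^*-\sup_{\Pi^c}\pi>0$. We have
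\begin{equation}\label{inclusion}
\{\Delta_n<\eta/2\}\subset\{\A_n\subset\Pi\}.
\end{equation}
So $P(\A_n\subset\Pi)\to1$. As each $\A_n$ is finite, the favourite sites are tight.

Suppose finally that $\theta(s)\ge\eps>0$ along a sequence $s\to\infty$. We show that tightness fails. If $\pi^*=\infty$, the favourite sites are transient by \eqref{lln}, so assume $\pi^*<\infty$. For $s$ in the sequence, let $k:=\lfloor s/(3\pi^*)\rfloor$ and $B:=\{\max_{i\le k}M_i>s\}$. For large $s$,
$$
P(B)\ge1-\ee^{-k\eps/s}\ge\beta:=1-\ee^{-\eps/(4\pi^*)}.
$$
By Lemma \ref{l:median}, there is $n=n(s)$ with $P(B,\ \tau_k\le n\le\tau_{2k})\ge\beta^2/4$. On this event, $\max L_n>s$ and $L_n\le L_{\tau_{2k}}$. For any finite $F$, \eqref{lln} shows that $P\{\max_FL_{\tau_{2k}}\le s\}\to1$. Therefore $\sup_nP(\A_n\cap F=\emptyset)\ge\beta^2/4$, and $\beta$ does not depend on $F$.

(ii) The integral is finite if and only if $E[M]<\infty$. In that case $E[M_{F^c}]\to0$ as $F\uparrow S$. This expectation bounds $\sup_{F^c}\pi$ and, by the strong law, it a.s.\ bounds $\limsup_n\max_{F^c}L_n/L_n(o)$. So $\Delta_n\to0$ a.s. This in turn implies boundedness, by \eqref{inclusion}. If $E[M]=\infty$, the Borel--Cantelli lemma gives $\limsup_kM_k/k=\infty$ a.s. By \eqref{lln}, each finite set is then disjoint from $\A_{\tau_k}$ for infinitely many $k$.
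\end{proof}

For the other two theorems we need to compare discrete and continuous time.

\begin{lemma}\label{l:dc}
We have $P(M>2s)\le2q(s)$ for $s\ge4$. Under \eqref{ell}, there is $C_0=C_0(\kappa)$ such that
\begin{equation}\label{dc}
q(C_0s)\le P(M>s)+2\ee^{-s},\qquad s\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Given the discrete chain, $\wt\xi(x)$ has the Gamma law of shape $\xi(x)$. If $\xi(x)>2s\ge8$, it exceeds $s$ with probability at least $\frac12$, by Chebyshev's inequality. This proves the first claim.

For \eqref{dc} it suffices to treat integer $s$. Let $\sigma_1$ be the first time at which the chain is at a site not visited before, and $\sigma_{i+1}$ the first such time after $\sigma_i+2s$. Say that trial $i$ succeeds if $X_{\sigma_i+2l}=X_{\sigma_i}$ for $1\le l\le s$. Given the past at time $\sigma_i$, this has probability at least $\kappa^s$. This is our only use of \eqref{ell} and of the Markov property.

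Let $m:=\lceil s\kappa^{-s}\rceil$. Each first visit to a site of $S_o$ occurs in some interval $[\sigma_i,\sigma_i+2s]$. So if $\#R>m(2s+1)$, the first $m$ trials end before $\tau_1$. If in addition $M\le s$, they all fail. Hence
$$
P\{M\le s,\ \#R>m(2s+1)\}\le(1-\kappa^s)^m\le\ee^{-s}.
$$
On $\{M\le s,\ \#R\le m(2s+1)\}$, the conditional probability that $\max\wt\xi>C_0s$ is at most $m(2s+1)2^s\ee^{-C_0s/2}$. This is at most $\ee^{-s}$ if $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:escape}]
(i) For $C\ge1$ and $k\ge1$,
\begin{equation}\label{low}
P\{\max L_{\tau_k}\le Ck\}\le P(M\le Ck)^k\le\ee^{-\theta(Ck)/C}.
\end{equation}
Suppose $\theta(s)\to\infty$. Let $F$ be finite, take $j$ and $k_n$ as in Lemma \ref{l:time}, and let $C:=1+j\max_F\pi$. By \eqref{lln} and \eqref{low}, with probability tending to $1$ we have $\max_FL_{\tau_{jk_n}}\le Ck_n<\max L_{\tau_{k_n}}$. So $\limsup_nP(\A_n\cap F\ne\emptyset)\le2\eps$, and the favourite sites escape.

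Suppose now that $J(c)<\infty$ for all $c$. Since $\theta(s')\le2\theta(s)$ for $s\le s'\le2s$, the bound \eqref{low} is summable along $k=2^l$, for each $C$. By the Borel--Cantelli lemma and monotonicity, $\max L_n/L_n(o)\to\infty$ a.s. Transience follows from \eqref{lln}.

(ii) Let $\wt\theta(s):=sq(s)$. By \eqref{dc}, $\wt\theta(C_0s)\le C_0\theta(s)+C_0$ for $s\ge1$, so each of the two hypotheses on $\theta$ passes to $\wt\theta$. It thus suffices to prove the following statement.
\begin{equation}\label{claim}
\text{\it Under \eqref{rev} and \eqref{gap} alone, {\rm(ii)} holds with $\wt\theta$ in place of $\theta$.}
\end{equation}

By \eqref{gap}, $\Pi$ is finite and non-empty; fix $z\in\Pi$. Let $A:=S_o\setminus\Pi$. If $o\notin\Pi$, then $o\notin\A_n$ eventually, by \eqref{lln}. So we may replace the event $\{\A_n\subset\Pi\}$ by $\{\A_n\cap A=\emptyset\}$. Using \eqref{gap} again, choose $\alpha>0$, $b$ and $b_1$ such that
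$$
b_0:=\Big(\sup_A\sqrt\pi+\sqrt{3\alpha}\Big)^2<b<b_1<\pi^*.
$$
Let $T_t:=\tau_{K_t}$ and $Y_t:=\max_AL_{T_t}$. Note that
\begin{equation}\label{atz}
L_{T_t}(z)/t\to\pi^*>b_1\qquad\text{a.s.}
\end{equation}

Proposition \ref{p:big} with $s=\alpha t$ gives $P\{\max_A\wt L_t\le b_0t\}\ge\ee^{-3\wt\theta(\alpha t)/\alpha}$. Given the discrete chain and $K_t$, on $\{Y_t>bt\}$, there is a site of $A$ at which $\wt L_t$ has a Gamma law of shape larger than $bt$. By Chernoff's bound, such a variable is at most $b_0t$ with probability at most $\ee^{-c_1t}$, where $c_1=c_1(b_0,b)>0$. Consequently,
\begin{equation}\label{good}
P(Y_t\le bt)\ge\ee^{-3\wt\theta(\alpha t)/\alpha}-\ee^{-c_1t}.
\end{equation}

{\it First assertion.} If $\liminf\wt\theta<\infty$, then $P(Y_t\le bt)\ge\beta>0$ along a sequence $t\to\infty$. Fix an integer $m$ with $(m+1)b<mb_1$. Call $i\ge1$ good if $\max_A(L_{T_{it}}-L_{T_{(i-1)t}})\le bt$. We apply Lemma \ref{l:median} to $T=T_{mt}$ and to the event that $1,\dots,m$ are good. It gives $n=n(t)$ such that, with probability at least $\beta^{2m}/4$, the indices $1,\dots,2m$ are good and $T_{mt}\le n\le T_{2mt}$. In particular $n(t)\to\infty$. On this event, $T_{it}\le n\le T_{(i+1)t}$ for some $m\le i<2m$, and
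$$
\max_AL_n\le(i+1)bt<b_1it .
$$
By \eqref{atz}, $L_n(z)\ge L_{T_{it}}(z)>b_1it$ outside an event of vanishing probability. Hence $\limsup_nP(\A_n\cap A=\emptyset)\ge\beta^{2m}/4$.

{\it Second assertion.} Let $B_l:=\{Y_{2^l}\le b2^l\}$. We have $\wt\theta(\alpha2^l)\le2\wt\theta(s)$ for $s\in[\alpha2^{l-1},\alpha2^l]$. So the divergence of the integral with $c=6/\alpha$, together with \eqref{good}, gives $\sum_lP(B_l)=\infty$.

We claim that $\liminf_{t\to\infty}Y_t/t\le b_1$ a.s. By \eqref{atz}, this will complete the proof. We use a last-exit argument of a classical type (compare Kesten \cite{Kes}). If the claim fails, there is $t_0$ such that
$$
\rho:=P\{Y_t>b_1t\text{ for all }t\ge t_0\}>0 .
$$
Choose $m$ with $2^m-1\ge t_0$ and $b_1(1-2^{-m})\ge b$. Let $H_l$ be the event that $\max_A(L_{T_{2^l+t}}-L_{T_{2^l}})>b_1t$ for all $t\ge t_0$. It has probability $\rho$ and is independent of $B_l$. On $H_l$, for $i\ge l+m$, we have $Y_{2^i}>b_1(2^i-2^l)\ge b2^i$, so $B_i$ does not occur. Thus at most $m$ of the events $B_l\cap H_l$, $l\ge0$, can occur together. This gives $\rho\sum_lP(B_l)\le m$, a contradiction.
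\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gff}]
By \eqref{cap}, $\chi(s)=P\{\max_R\pi\varphi^2>s\}$, with $\varphi$ independent of $R$. So $\chi(2s)\le P\{\max_R\Phi>s\}\le2\chi(s)$. Lemma \ref{l:split} then gives $q(2s)\le4\chi(s)$ and $\chi(4s)\le2q(s)$, and \eqref{gffcomp} follows from Lemma \ref{l:dc}, with $C=4C_0$.

For a deterministic function $\psi$ on $S_o$, define
$$
\|\psi\|^2:=E\Big[\max_R\psi^2\Big]=\int_0^\infty\cp\{\psi^2>s\}\dd s\asymp\sum_{k\in\mathbb Z}4^k\cp\{|\psi|>2^k\}.
$$
By \eqref{gffcomp} and Theorem \ref{t:tight} (ii), the favourite sites are bounded if and only if $E\|\sqrt\pi\varphi\|^2=\int_0^\infty\chi(s)\dd s$ is finite. Fernique's theorem \cite{Fer} states that a measurable $[0,\infty]$-valued seminorm of a centred Gaussian vector has finite moments as soon as it is a.s.\ finite. So the condition is equivalent to $\|\sqrt\pi\varphi\|<\infty$ a.s.

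It remains to check that $\|\psi\|<\infty$ if and only if $|\psi|$ has a majorant $f$ with $f(o)=0$ and $\En(f)<\infty$. This is Maz'ya's truncation argument \cite{Maz}. Given such an $f$, let $f_k:=\min\{(f-2^{k-1})^+,2^{k-1}\}$. Then $4^{k-1}\cp\{|\psi|>2^k\}\le\En(f_k)$ by \eqref{cap}, and $\sum_k\En(f_k)\le\En(f)$.

Conversely, suppose $\|\psi\|<\infty$. Let $h_k$ attain the minimum in \eqref{cap} for $A=\{|\psi|>2^k\}$, and let $f:=\sup_k2^{k+1}h_k$. Then $f(o)=0$ and $f\ge|\psi|$. Along each edge $\{x,y\}$, the sum $\sum_k4^{k+1}[h_k(x)-h_k(y)]^2$ is finite. So $f$ is finite, by irreducibility, and this sum bounds $[f(x)-f(y)]^2$. Hence $\En(f)\le\sum_k4^{k+1}\En(h_k)<\infty$.
\end{proof}

\section{Proof of Corollaries \ref{c:tree} and \ref{c:plane}}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:tree}]
The martingale $W_i:=\sum_{|x|=i}\ee^{-V(x)}$ converges a.s.\ to an integrable limit $W_\infty$. Since $W_i$ is the total conductance of the edges entering generation $i$, the walk is recurrent by the Nash-Williams criterion \cite{LP}.

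We first check that $\pi$ vanishes at infinity. Let $Q:=\limsup_i\max_{|x|=i}\pi(x)$. As $\pi(x)\le W_{|x|}+W_{|x|+1}$, we have $Q\le2W_\infty$. Also $Q=\max_{|x|=1}\ee^{-V(x)}Q_x$, where, given the first generation, the $Q_x$ are independent copies of $Q$. The sum $\sum_{|x|=1}\ee^{-V(x)}Q_x$ has the same finite mean as this maximum, so a.s.\ at most one of its terms is positive. The root has two or more children with positive probability. Therefore $Q=0$ a.s., and \eqref{gap} holds ${\bf P}^*$-a.s.

Fix $k$. Let $N_k(x)$ be the number of jumps to $x$ from its parent up to time $\tau_k$, and $\Sigma_i:=\sum_{|x|=i}N_k(x)$. Each sojourn in the subtree of $x$ contains on average $\ee^{-[V(y)-V(x)]}$ jumps from $x$ to a given child $y$. Moreover, the quenched law of $(N_k(x),\,|x|\le i)$ depends only on $(V(x),\,|x|\le i)$. Hence $E_\omega\Sigma_i=kW_i$, and $(\Sigma_i)$ is a $\mathbb P$-martingale for the filtration $\sigma(V(x),N_k(x):|x|\le i)$; this martingale appears in \cite{CRH}. We have $L_{\tau_k}(x)\le\Sigma_{|x|}+\Sigma_{|x|+1}$. Doob's inequality from generation $i$ on, followed by Jensen's inequality under $P_\omega$, yields
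\begin{equation}\label{doob}
\mathbb P\Big\{\max_{|x|\ge i}L_{\tau_k}(x)>u\Big\}\le\mathbb E\min\Big\{1,\frac{2\Sigma_i}u\Big\}\le{\bf E}\min\Big\{1,\frac{2kW_i}{u}\Big\}.
\end{equation}

(i) Taking $k=1$ and $i=0$ gives $\mathbb P(M>s)\le2/s$ for $s\ge1$. Let $\varrho(x):=\sum_yp(x,y)p(y,x)$, the sum being over the children of $x$. When the walk first reaches $x$, the environment in the subtree of $x$ is independent of the past. So under $\mathbb P$, each trial in the proof of Lemma \ref{l:dc} succeeds with conditional probability at least ${\bf E}[\varrho^s]\ge({\bf E}\varrho)^s$, where $\varrho$ is the value at the root, and ${\bf E}\varrho>0$. Thus \eqref{dc} holds under $\mathbb P$.

It follows that the quenched function $\wt\theta_\omega$ satisfies $\sup_s{\bf E}[\wt\theta_\omega(s)]<\infty$. By Fatou's lemma, $\liminf_{s\to\infty}\wt\theta_\omega(s)<\infty$ a.s. We conclude by \eqref{claim}. Both of its assertions apply, because $\wt\theta_\omega\le2\wt\theta_\omega(s)$ on $[s,2s]$, which makes the integrals diverge.

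(ii) Here $W_\infty=0$ a.s., by Biggins' theorem (see Lyons \cite{Lyons}). We follow the proof of Theorem \ref{t:tight} (i), with \eqref{doob} in place of Proposition \ref{p:weak}. This requires an annealed version of Lemma \ref{l:time}.

Let $k_n$ be the largest $k$ with $\mathbb P^*(\tau_k\le n)\ge1-\eps$. Then $k_n\to\infty$, and for large $n$ we have $\mathbb P(\tau_{2k_n}>n)\ge\eps':=\eps\,{\bf P}(\text{non-extinction})$. For $|x|=l$, let $d_x$ be the total duration of the first $2k_n$ round trips from the parent of $x$ into the subtree of $x$. Under $\mathbb P$, given the environment up to generation $l$, the $d_x$ are independent copies of $\tau_{2k_n}$. If $\nu_l$ is the size of generation $l$, then
$$
\mathbb P\Big\{\nu_l\ge1,\ \max_{|x|=l}d_x\le n\Big\}\le{\bf E}\big[(1-\eps')^{\nu_l}{\bf 1}_{\{\nu_l\ge1\}}\big],
$$
which tends to $0$ as $l\to\infty$. Fix $l$ such that $\mathbb P^*\{\max_{|x|=l}d_x\le n\}\le\eps$ for all large $n$. Since $N_{jk_n}(x)/k_n\to j\ee^{-V(x)}$, we can then fix $j$ such that, for large $n$, all these round trips are completed by time $\tau_{jk_n}$ with $\mathbb P^*$-probability at least $1-\eps$. Thus $\mathbb P^*(\tau_{k_n}\le n<\tau_{jk_n})\ge1-3\eps$ for large $n$.

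As in \eqref{far}, we deduce from \eqref{doob} that
$$
\limsup_n\mathbb P^*\Big\{\max_{|x|\ge i}L_n(x)>\delta L_n(o)\Big\}\le3\eps+\frac{{\bf E}\min\{1,2jW_i/\delta\}}{{\bf P}(\text{non-extinction})}.
$$
The last term tends to $0$ as $i\to\infty$. With \eqref{lln} and $Q=0$, this gives $\Delta_n\to0$ in $\mathbb P^*$-probability. The final assertion follows from \eqref{inclusion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:plane}]
The function $a$ is slowly varying. The effective resistance between $0$ and the complement of the box of radius $\ee^u$ is of order
$$
\sum_{1\le r\le\ee^u}\frac{\log(r+3)}{r\,a(\log(r+3))}\asymp\frac{u^2}{a(u)}.
$$
Indeed, the lower bound is the Nash-Williams inequality, and the upper bound comes from the usual unit flow of size $O(1/r)$ at distance $r$; see \cite[Chapter 2]{LP}. So the walk is recurrent, and an excursion leaves this box with probability $\asymp a(u)/u^2$. Conditions \eqref{rev}--\eqref{gap} are clear.

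Let $|x|$ now be the sup norm, and $u=\log(|x|+3)$. There is a unit flow from $0$ to $x$, supported within distance $O(|x|)$ of the origin, of size $O(\frac1{1+|y|}+\frac1{1+|y-x|})$ on the edges at $y$. Its energy is $O(u^2/a(u))$. Since $G(x,x)$ is the resistance between $0$ and $x$ times the total conductance at $x$, we get $G(x,x)\le c_2\log(|x|+3)$.

We have $P(\xi(x)>s)\le\exp(-\lfloor s\rfloor/G(x,x))$. A union bound over the box of radius $\ee^{\eps\sqrt s}$ gives, for large $s$,
$$
P(M>s)\le O\Big(\frac{a(\sqrt s\,)}{s}\Big)+9\exp\Big(2\eps\sqrt s-\frac{\sqrt s}{2c_2\eps}\Big).
$$
For a small fixed $\eps$, the second term is negligible.

For the lower bound, let $r:=\ee^{C\sqrt s}$. Outside the box of radius $r/2$, the transition probabilities are $\frac14+O(1/r)$. So once the excursion has left the box of radius $r$, its next $\lfloor\sqrt r\rfloor$ steps avoid $0$, and can be coupled with simple random walk with probability $1-o(1)$. By Erd\H os and Taylor \cite{ET}, there is $c_3>0$ such that $m$ steps of planar simple random walk visit some site at least $c_3(\log m)^2$ times, with probability tending to $1$. For a large fixed $C$, it follows that $P(M>s)$ is at least half the probability of leaving the box of radius $r$, for all large $s$.

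Thus $\theta(s)\asymp a(\sqrt s\,)$. The remaining assertions follow from Theorems \ref{t:tight} and \ref{t:escape}.
\end{proof}

\end{document}
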